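\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dom}{\partial\Omega}

\begin{document}

\title[Serrin's theorem for fully nonlinear equations]{A short proof of Serrin's theorem for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Silvestre and Sirakov that a rotationally invariant, uniformly elliptic equation can have a positive solution with zero Dirichlet and constant Neumann data in a bounded domain only if the domain is a ball. One explicit barrier takes the place of the corner lemma. The proof uses no second derivatives of the solution and no differentiability of the operator.
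\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the fully nonlinear version of the overdetermined problem of Serrin \cite{Se},
\begin{equation}\label{princ}
\left\{
\begin{array}{rcll}
F(D^2u,|Du|)+f(u)&=&0&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{on }\dom,\\
|Du|&=&c_0&\text{on }\dom.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class $C^2$, $c_0\ge0$ is a constant, and $f$ is locally Lipschitz on $[0,\infty)$. The operator $F$ is defined on $\Sn\times[0,\infty)$, where $\Sn$ denotes the symmetric $n\times n$ matrices, and $F(0,0)=0$. Solutions are viscosity solutions, continuous in $\ov\Omega$.

We work with the hypotheses of Silvestre and Sirakov \cite{SS}. The first two are rotational invariance and uniform ellipticity:
\begin{itemize}
\item[(H1)] $F(O^tMO,p)=F(M,p)$ whenever $M\in\Sn$, $p\ge0$ and $O$ is orthogonal.
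\item[(H2)] For some $\Lambda\ge\lambda>0$, $k\ge0$, and all $A,B\in\Sn$, $p,q\ge0$,
\begin{equation}\label{elip}
\Mm(A-B)-k|p-q|\le F(A,p)-F(B,q)\le\Mp(A-B)+k|p-q|.
\end{equation}
\end{itemize}
The Pucci operators $\Mm(M)$ and $\Mp(M)$ are the minimum and the maximum of $\mathrm{tr}(AM)$ over $\lambda I\le A\le\Lambda I$. To include equations such as Monge--Amp\`ere, one may instead ask for ellipticity only along the solution:
\begin{itemize}
\item[(H2)$'$] $u\in C^2(\Omega)\cap C^1(\ov\Omega)$, and \eqref{elip} holds for $p,q\in|Du|(\Omega)$ and for $A,B$ in the set $\mathcal H$ of Hessians of $u$.
\end{itemize}
In keeping with (H1), Hessians are taken in any orthonormal frame, so $\mathcal H$ consists of the matrices $O^tD^2u(x)O$ with $x\in\Omega$ and $O$ orthogonal. This convention is implicit in \cite{SS}, where \eqref{elip} is applied to the Hessians of $u$ and of its reflections.

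The main result of \cite{SS}, Theorem 1.1 there, is the following statement with two further assumptions: that $F$ is $C^1$ in $M$, and that $\dom$ is $C^{2,\gamma}$. We will not need either.

\begin{theo}\label{main}
Let $u$ be a viscosity solution of \eqref{princ}, and suppose that (H1) and one of (H2), (H2)$'$ hold. Then $\Omega$ is a ball, and $u$ is radially symmetric about its center.
\end{theo}

The natural approach is the method of moving planes, in which one studies the difference $w$ between a reflection of $u$ and $u$ itself. The delicate moment comes when the plane meets $\dom$ at a right angle. Serrin showed that $w$ then vanishes at the corner together with its first and second derivatives, and excluded this by his corner lemma. That lemma is false for Pucci operators.

Birindelli and Demengel \cite{BD} got around this for Pucci operators close to the Laplacian. The proof in \cite{SS} reduces $C^1$ operators to such a perturbative situation. It relies on $C^{2,\alpha}$ regularity near the boundary \cite{SS2}, which in turn uses Savin's theorem on small perturbations, and on the theory of homogeneous solutions in cones \cite{ASS}.

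The work closest to ours is the recent preprint of Sirakov \cite{Si}, which removes the differentiability of $F$ for solutions that are $C^2$ up to the boundary near $\dom$. For $c_0>0$ he avoids the corner lemma. After a hodograph transform, the Neumann condition becomes an oblique condition for the comparison function. A second change of variables straightens this condition, and an even reflection makes the Hopf lemma applicable. For $c_0=0$ he combines a boundary expansion of order $2+\alpha$, an estimate on the linearization of $F$, and a barrier in a cone.

We share with \cite{Si} the idea that the Neumann data should supply a boundary condition for the comparison function along $\dom$, and not just information at the corner. Our observation is that an inequality is enough, and that one is available in the original variables. For $c_0>0$ a standard barrier gives $|Du|\le c_0+Cu$, and this yields at once the Robin inequality
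\[
\partial_\nu w\le Cw\qquad\text{on the curved boundary of the cap},
\]
where $\nu$ is the interior normal. If the plane is $\{x_1=0\}$, comparison with the function $x_1^2(1+K\,\mathrm{dist}(x,\dom))$ then shows that $w\ge\eps x_1^2$ up to $\dom$. This cannot happen at a right angle of a $C^2$ boundary. For $c_0=0$ the corner needs no analysis at all: the extension of $u$ by zero is a supersolution in $\R^n$, so the planes can move regardless of the shape of $\dom$.

Thus we use no change of variables, no linearization and no second order regularity of $u$. As a result, Theorem \ref{main} also contains Theorems 1.2 and 1.3 of \cite{SS}, on planar and on strictly convex domains, and it removes the $C^2$ assumption on the solution from \cite[Theorem 1.2]{Si}.

Section \ref{sect-prelim} lists the three standard facts that we quote and proves the gradient bound. Section \ref{sect-planes} gives a condition under which a plane can be moved further. The corner is treated in Section \ref{sect-corner}, and the proof is completed in Section \ref{sect-proof}.

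\section{Preliminary considerations}\label{sect-prelim}

It is enough to prove the theorem under (H2), by the usual extension argument mentioned in \cite{SS}. Indeed, under (H2)$'$ set
\[
\tilde F(M,p)=\inf\big\{F(B,q)+\Mp(M-B)+k|p-q|\;:\;B\in\mathcal H,\ q\in|Du|(\Omega)\big\}.
\]
By \eqref{elip} and the subadditivity of $\Mp$, this operator is finite, equals $F$ on $\mathcal H\times|Du|(\Omega)$, and satisfies (H2). It satisfies (H1) because $F$, $\Mp$ and $\mathcal H$ are invariant. We then replace $F$ by $\tilde F-\tilde F(0,0)$ and $f$ by $f+\tilde F(0,0)$.

From now on (H1) and (H2) are in force. Let $l$ be the Lipschitz constant of $f$ on $[0,\max u]$, and put
\[
Lz=\Mm(D^2z)-k|Dz|-l|z|.
\]
For continuous $z$, the inequality $Lz\le0$ has its viscosity meaning: if $\varphi\in C^2$ and $z-\varphi$ has an interior local minimum at $x$, then
\begin{equation}\label{visc}
\Mm(D^2\varphi(x))-k|D\varphi(x)|\le l|z(x)|.
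\end{equation}

We quote the following standard facts.

\begin{prop}\label{facts}\leavevmode
\begin{itemize}
\item[(a)] The solution $u$ belongs to $C^1(\ov\Omega)$.
\item[(b)] Let $u_1$ be a continuous subsolution and $u_2$ a continuous supersolution of the equation in \eqref{princ} in an open set, both with values in $[0,\max u]$. Then $L(u_2-u_1)\le0$ in that set.
\item[(c)] Let $z\ge0$ satisfy $Lz\le0$ in a connected open set $G$. Then $z\equiv0$ or $z>0$ in $G$. In the second case, if $z\in C^1(\ov G)$ vanishes at a point near which $G$ has $C^2$ boundary, then its interior normal derivative at that point is positive.
\end{itemize}
\end{prop}

Part (a), which gives the Neumann condition its classical meaning, follows from the global $C^{1,\alpha}$ estimate for the Dirichlet problem; see \cite{Wi} or \cite[Theorem 1.4(a)]{SS2}. For (b) see \cite[Proposition 2.1]{DS}. Part (c) is the strong maximum principle with the Hopf lemma; see \cite{BDL}.

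Derivatives on $\dom$ are taken from inside, so $Du=c_0\nu$ there. We fix a function $\rho\in C^2(\R^n)$ which is positive in $\Omega$, negative outside $\ov\Omega$, and equal to the signed distance near $\dom$. In particular $D\rho=\nu$ on $\dom$.

The next lemma comes from applying the classical boundary barrier to the derivatives of $u$. A related use of the maximum principle, for nonincreasing $f$, appears in \cite[Lemma 6.2]{SS}.

\begin{lemma}\label{grad}
If $c_0>0$, there is a constant $C_0$ such that
\[
\rho\le C_0u\qquad\text{and}\qquad|Du|\le c_0+C_0u\qquad\text{in }\ov\Omega.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $u\ge c_0\rho/2$ near $\dom$ and $u>0$ in $\Omega$. So it suffices to show that $|Du|\le c_0+A\rho$ for some constant $A$.

Let $e$ be a unit vector and $z=\partial_eu$. By Proposition \ref{facts}(b), the quotients $z_h=(u(\cdot+he)-u)/h$, $h>0$, satisfy $Lz_h\le0$. They converge locally uniformly to $z$, so $Lz\le0$ in $\Omega$.

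Let $\psi=\rho-N\rho^2$. On $\dom$ we have $D\psi=\nu$ and $D^2\psi=D^2\rho-2N\nu\otimes\nu$. Hence we can fix $N$ large, and then $r>0$ small, so that
\[
\Mm(-D^2\psi)-k|D\psi|\ge1\quad\text{and}\quad\psi\ge\rho/2\qquad\text{in }V=\{0<\rho<r\}.
\]
Let $m=\max|Du|$ and $A>\max\{lm,2m/r\}$. By \eqref{visc} with $\varphi=-A\psi$, the function $z+A\psi$ has no local minimum in $V$. On $\partial V$ it is at least $-c_0$. Therefore $-\partial_eu\le c_0+A\rho$ in $V$, for every $e$. In $\Omega\setminus V$ the same holds because $A\rho\ge m$.
\end{proof}

\section{The moving plane method}\label{sect-planes}

We extend $u$ by zero, which gives a Lipschitz function on $\R^n$ with $\Omega=\{u>0\}$. Given a direction, we choose coordinates in which it is $e_1$, and write
\begin{gather*}
T_s=\{x_1=s\},\qquad\Sigma_s=\Omega\cap\{x_1>s\},\\
x^s=(2s-x_1,x_2,\dots,x_n),\qquad w_s(x)=u(x^s)-u(x).
\end{gather*}
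The function $w_s(x)$ is continuous in $(s,x)\in\R\times\R^n$, and $w_s\ge0$ on $\partial\Sigma_s$ for every $s$.

\begin{lemma}\label{super}
Suppose that $x^s\in\Omega$ for all $x\in\Sigma_s$, or that $c_0=0$. Then $Lw_s\le0$ in $\Sigma_s$.
\end{lemma}

\begin{proof}
By (H1), reflections preserve supersolutions. The first case is therefore immediate from Proposition \ref{facts}(b). So is the second, once we check that for $c_0=0$ the extended function $u$ is a supersolution in all of $\R^n$, as happens in the obstacle problem.

We have $f(0)<0$. Otherwise the zero function would be a subsolution, and parts (b) and (c) of Proposition \ref{facts} would give $c_0>0$. Now let $\varphi\in C^2$ touch $u$ from below at a point $x\notin\Omega$. Since $c_0=0$, the extended function is differentiable at $x$ with zero gradient, so $\varphi(x)=0$ and $D\varphi(x)=0$. Also $\varphi\le0$ in a small ball which lies outside $\Omega$ and has $x$ on its boundary. Hence $\langle D^2\varphi(x)\xi,\xi\rangle\le0$ for all $\xi$ in an open half-space, and so for all $\xi$. By (H2), $F(D^2\varphi(x),0)+f(0)\le f(0)<0$.
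\end{proof}

The planes are moved by the maximum principle in narrow domains, in the manner of Berestycki and Nirenberg \cite{BN}.

\begin{lemma}\label{move}
Let $\sigma\in\R$ be such that
\begin{itemize}
\item[(i)] $w_\sigma>0$ in $\ov\Omega\cap\{x_1>\sigma\}$;
\item[(ii)] either $c_0=0$, or $\nu_1<0$ on $T_\sigma\cap\dom$.
\end{itemize}
Then $w_s\ge0$ in $\Sigma_s$ for all $s<\sigma$ sufficiently close to $\sigma$.
\end{lemma}

\begin{proof}
Let $U_s=\{x\in\Sigma_s:w_s(x)<0\}$. By (i) and compactness, for each $\delta>0$ we have
\begin{equation}\label{narrow}
U_s\subset\{s<x_1<s+\delta\}\qquad\text{for $s<\sigma$ close to $\sigma$.}
\end{equation}

We claim that Lemma \ref{super} applies for $s<\sigma$ close to $\sigma$. If not, then $c_0>0$ and there are $s_j\nearrow\sigma$ and $y_j\in\Sigma_{s_j}$ with $y_j^{s_j}\notin\Omega$. Then $y_j\in U_{s_j}$. By \eqref{narrow}, along a subsequence $y_j$ and $y_j^{s_j}$ tend to the same point $Q\in T_\sigma\cap\dom$. Since $\rho(y_j)>0\ge\rho(y_j^{s_j})$, the mean value theorem gives $\nu_1(Q)=\partial_1\rho(Q)\ge0$, contrary to (ii).

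Now fix $\delta>0$ with $k\delta+l\delta^2<\lambda$, and take $s$ so close to $\sigma$ that \eqref{narrow} holds and $Lw_s\le0$ in $\Sigma_s$. Suppose $U_s\ne\emptyset$, and let
\[
m=\max_{\ov{U_s}}|w_s|>0,\qquad\varphi(x)=\frac{m(x_1-s)^2}{2\delta^2}.
\]
The function $w_s-\varphi$ is at least $-m/2$ on $\partial U_s$, and at most $-m$ at some point of $U_s$. So it has an interior minimum, where \eqref{visc} gives $\lambda m/\delta^2-km/\delta\le lm$. This contradicts the choice of $\delta$.
\end{proof}

\section{The corner situation}\label{sect-corner}

The following proposition is the heart of the proof. It says that while $w_\sigma$ is positive in the cap, neither an interior tangency nor a right angle can stop the plane.

\begin{prop}\label{corner}
If $w_\sigma>0$ in $\Sigma_\sigma$, then conditions (i) and (ii) of Lemma \ref{move} hold.
\end{prop}

\begin{proof}
We may assume $\sigma=0$. We drop the index, write $\bar x$ for the reflection of $x$, and set $\Gamma=\dom\cap\{x_1>0\}$. Since $u(\bar x)>u(x)>0$ in $\Sigma$, the reflection of $\Sigma$ lies in $\Omega$. Thus $w\in C^1(\ov\Sigma)$, and $Lw\le0$ in $\Sigma$ by Lemma \ref{super}. For $x\in\Gamma$ we have $\bar x\in\ov\Omega$ and
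\begin{equation}\label{bdry}
w(x)=u(\bar x),\qquad\partial_\nu w(x)\le|Du(\bar x)|-c_0.
\end{equation}
If $w(x)=0$ at some $x\in\Gamma$, then $\bar x\in\dom$ and so $\partial_\nu w(x)\le0$, which the Hopf lemma forbids. This proves (i). To prove (ii), assume $c_0>0$.

\smallskip
\noindent\emph{Step 1: two boundary inequalities.} There is $C>0$ such that
\begin{equation}\label{robin}
\partial_\nu w\le Cw\qquad\text{and}\qquad-2x_1\nu_1\le C(w+x_1^2)\qquad\text{on }\Gamma.
\end{equation}
The first inequality follows from \eqref{bdry} and Lemma \ref{grad}. For the second, Taylor's formula at $x\in\Gamma$ gives $\rho(\bar x)=-2x_1\nu_1(x)+O(x_1^2)$, while $\rho(\bar x)\le C_0u(\bar x)=C_0w(x)$.

\smallskip
\noindent\emph{Step 2: the barrier.} Let
\[
\varphi(x)=x_1^2\,\big(1+3C\rho(x)\big).
\]
On $T\cap\ov\Omega$ we have $\varphi=0$, $D\varphi=0$ and $D^2\varphi=2(1+3C\rho)\,e_1\otimes e_1$, so $L\varphi\ge2\lambda$. By continuity there is $\delta>0$ such that
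\[
L\varphi>0\qquad\text{in }S=\ov\Omega\cap\{0\le x_1\le\delta\}.
\]
By (i) we can choose $\eps\in(0,1)$ with $w\ge\eps\varphi$ on $S\cap\{x_1=\delta\}$. We claim that
\begin{equation}\label{lower}
w\ge\eps\varphi\ge\eps x_1^2\qquad\text{in }S.
\end{equation}

Otherwise $w-\eps\varphi$ attains a negative minimum over $S$ at a point $x$. There $0\le w<\eps\varphi$, and $0<x_1<\delta$. If $x\in\Omega$, then \eqref{visc} gives
\[
\eps\big(\Mm(D^2\varphi)-k|D\varphi|\big)\le lw\le\eps l\varphi\qquad\text{at }x,
\]
contrary to $L\varphi>0$. If $x\in\Gamma$, then $w<\eps x_1^2<x_1^2$ at $x$, and \eqref{robin} gives
\[
\partial_\nu(w-\eps\varphi)=\partial_\nu w-2\eps x_1\nu_1-3C\eps x_1^2<(C+2C-3C)\,\eps x_1^2=0.
\]
This is impossible at a minimum, because $\nu$ points into $S$. So \eqref{lower} holds.

\smallskip
\noindent\emph{Step 3: there is no right angle.} Let $Q\in T\cap\dom$. If $\nu_1(Q)>0$, then for small $t>0$ the point $Q+te_1$ is in $\Sigma$ and its reflection is outside $\Omega$, which we know is false. Suppose $\nu_1(Q)=0$. By the implicit function theorem, $\dom$ contains a curve
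\[
\gamma(t)=Q+te_1+h(t)\nu(Q),\qquad h\in C^2,\quad h(0)=h'(0)=0.
\]
The reflection of $\gamma(t)$ is at distance $|h(t)-h(-t)|=o(t^2)$ from the point $\gamma(-t)$, where $u$ vanishes. As $u$ is Lipschitz, $w(\gamma(t))=o(t^2)$. But \eqref{lower} says that $w(\gamma(t))\ge\eps t^2$ for small $t>0$. This contradiction shows that $\nu_1(Q)<0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect-proof}

Let $d=\max_{\ov\Omega}x_1$ and
\[
\sigma=\inf\{s\in\R:\ w_t\ge0\text{ in }\Sigma_t\text{ for all }t\ge s\}.
\]
Lemma \ref{move} applies at the position $d$, since there (i) is vacuous and $\nu=-e_1$ on $T_d\cap\dom$. Hence $\sigma<d$. Also $\sigma>-\infty$, because $w_s=-u<0$ in $\Omega$ when $s$ is very negative. By continuity $w_\sigma\ge0$ in $\Sigma_\sigma$. In particular the reflection of $\Sigma_\sigma$ lies in $\{u>0\}=\Omega$, and so $Lw_\sigma\le0$ in $\Sigma_\sigma$.

If $w_\sigma$ were positive in $\Sigma_\sigma$, Proposition \ref{corner} and Lemma \ref{move} would contradict the definition of $\sigma$. By the strong maximum principle, $w_\sigma$ therefore vanishes identically in some component $G$ of $\Sigma_\sigma$.

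Let $G'$ be the reflection of $G$, and let $X=(\ov G\cup\ov{G'})\cap\Omega$. This set is nonempty and relatively closed in $\Omega$. It is symmetric about $T_\sigma$, since $u$ is symmetric on $\ov G\cup\ov{G'}$. It is also open. Indeed, a point of $X\setminus T_\sigma$ lies in $G\cup G'$, and a small ball centered at a point of $X\cap T_\sigma$ has one open half in $G$ and the other in $G'$. As $\Omega$ is connected, $X=\Omega$. Thus $\Omega$ and $u$ are symmetric about $T_\sigma$. Moreover $u$ is nonincreasing in $x_1$ on $\{x_1\ge\sigma\}$, because $w_t\ge0$ in $\{x_1>t\}$ for each $t\ge\sigma$.

The direction was arbitrary, and every hyperplane of symmetry of $\Omega$ contains its barycenter. Hence $u$ is invariant under all reflections that fix the barycenter. So $u$ is a function of the distance to this point, and we have just seen that this function is nonincreasing. Consequently $\Omega=\{u>0\}$ is a ball. \hfill$\Box$

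\begin{thebibliography}{99}

\bibitem{ASS}
S.~N. Armstrong, B.~Sirakov, and C.~K. Smart.
\newblock Singular solutions of fully nonlinear elliptic equations and applications.
\newblock {\em Arch. Ration. Mech. Anal.}, 205(2):345--394, 2012.

\bibitem{BDL}
M.~Bardi and F.~Da~Lio.
\newblock On the strong maximum principle for fully nonlinear degenerate elliptic equations.
\newblock {\em Arch. Math. (Basel)}, 73(4):276--285, 1999.

\bibitem{BN}
H.~Berestycki and L.~Nirenberg.
\newblock On the method of moving planes and the sliding method.
\newblock {\em Bol. Soc. Brasil. Mat. (N.S.)}, 22(1):1--37, 1991.

\bibitem{BD}
I.~Birindelli and F.~Demengel.
\newblock Overdetermined problems for some fully non linear operators.
\newblock {\em Comm. Partial Differential Equations}, 38(4):608--628, 2013.

\bibitem{DS}
F.~Da~Lio and B.~Sirakov.
\newblock Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations.
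\newblock {\em J. Eur. Math. Soc.}, 9(2):317--330, 2007.

\bibitem{Se}
J.~Serrin.
\newblock A symmetry problem in potential theory.
\newblock {\em Arch. Ration. Mech. Anal.}, 43(4):304--318, 1971.

\bibitem{SS2}
L.~Silvestre and B.~Sirakov.
\newblock Boundary regularity for viscosity solutions of fully nonlinear elliptic equations.
\newblock {\em Comm. Partial Differential Equations}, 39(9):1694--1717, 2014. arXiv:1306.6672.

\bibitem{SS}
L.~Silvestre and B.~Sirakov.
\newblock Overdetermined problems for fully nonlinear elliptic equations.
\newblock {\em Calc. Var. Partial Differential Equations}, 54(1):989--1007, 2015. arXiv:1306.6673.

\bibitem{Si}
B.~Sirakov.
\newblock Overdetermined problems for nonsmooth fully nonlinear elliptic equations.
\newblock Preprint, arXiv:2612.35799, 2026.

\bibitem{Wi}
N.~Winter.
\newblock $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations.
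\newblock {\em Z. Anal. Anwend.}, 28(2):129--164, 2009.

\end{thebibliography}

\end{document}
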